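\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix,curve]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rg}{G^0_{\mathrm{rg}}}
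\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Computing Nonstable Ext for Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19K33, 46L35, 46L55}

\begin{abstract}
For a row-finite graph $G$ with vertex matrix $A$ and an arbitrary $\sigma$-unital $C^*$-algebra $B$, we classify extensions of $C^*(G)$ by $B$ without adding split extensions and without assuming that they are essential, full, or absorbing. If $G$ satisfies Condition~(K), a complete invariant consists of the classes of the vertex projections in the corona algebra and an arbitrary element of a nonabelian cokernel of $A-I$. Condition~(K) is necessary for this statement, and we prove a version for all row-finite graphs that contains Tomforde's computation of $\ext(C^*(G))$. For AF ideals we obtain a closed formula in terms of $A$ and the ordered group $K_0(B)$.
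\end{abstract}

\maketitle

\section{Introduction}

Cuntz and Krieger \cite{CK} distinguished their algebras $\OO_A$ by means of extension theory, identifying $\ext(\OO_A)$ with the cokernel of $A-I$. Tomforde \cite{Tom} carried this over to infinite graphs. When $G$ is row-finite, has no sinks, and satisfies Condition~(L), he constructed an isomorphism
$$\omega:\ext(C^*(G))\rightarrow \coker\Big(A_G-I:\prod_{G^0}\Z\rightarrow\prod_{G^0}\Z\Big),$$
called the Wojciech map, and evaluated it on the extensions obtained by attaching a sink to $G$. The restrictions on the graph have since been removed. Drinen and Tomforde \cite{DT1} allowed sinks and infinite emitters, Yi \cite{Yi} dispensed with Condition~(L), and Crisp \cite{Cri} gave explicit formulas without it. The groups $\ext(C^*(G),B)$ for other ideals $B$ can be found from the universal coefficient theorem; see also \cite{Cun2}.

The restriction on the ideal is more serious. By Voiculescu's theorem, Tomforde's result classifies the essential extensions by the compact operators $\K$. For a general stable ideal the group $\ext(C^*(G),B)$ classifies only the absorbing extensions \cite{EK}, and most extensions are not of this kind. In this paper we show that a cokernel of $A_G-I$ classifies the extensions themselves, whatever the ideal is.

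Let $\Q$ be the corona algebra of $B$. An extension is a homomorphism $\tau:C^*(G)\to\Q$, and we use Murray--von Neumann equivalence of extensions, as Cuntz and Krieger did (Definition~\ref{equiv}). Let $U_v$ be the unitary group of $\tau(p_v)\Q\tau(p_v)$, and let $\rg$ be the set of vertices that are not sinks. The group $\prod_{G^0}U_v$ acts on $\prod_{\rg}\pi_0(U_v)$ by
\begin{equation}\label{action}
(w\cdot u)_v=w_v\,u_v\sum_{s(e)=v}\tau(s_e)\,w_{r(e)}^*\,\tau(s_e)^*,
\end{equation}
and we write $\coker_\tau(A_G-I)$ for the set of orbits. When each $\pi_0(U_v)$ agrees with the corresponding $K_1$-group, this is the ordinary cokernel of $A_G-I$ on the product of these groups.

\begin{theoremA}
Let $G$ be a row-finite graph that satisfies Condition~\textup{(K)}, let $B$ be any $\sigma$-unital $C^*$-algebra, and let $\tau$ be any extension of $C^*(G)$ by $B$. There is an explicit bijection
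$$\omega:\{\,[\sigma]:\sigma(p_v)\sim\tau(p_v)\text{ in $\Q$ for all }v\in G^0\,\}\rightarrow\coker_\tau(A_G-I).$$
If $B$ is stable, then the vectors $([\tau(p_v)])_v$ that occur are exactly the $\xi\in\prod_{G^0}V(\Q)$ with $\xi_v=(A_G\xi)_v$ for all $v\in\rg$.
\end{theoremA}

Here $V(\Q)$ is the Murray--von Neumann monoid of $\Q$. For every graph that fails Condition~(K), the map $\omega$ fails to be injective for some $\tau$, already when $B=\K$ (Proposition~\ref{sharp}). Nevertheless our main result, Theorem~\ref{main}, applies to every row-finite graph and every extension. At each cycle $c$ that violates Condition~(K) one may either add the restriction of the extension to $c$ to the invariant, or require the extension to be \emph{ample} at $c$. Essential extensions by $\K$ are ample, so that Tomforde's theorem, with Condition~(L) removed, is a special case. Theorem~\ref{main} also covers strong unitary equivalence. Graphs that are not row-finite are handled by desingularization (Remark~\ref{desing}).

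For general $B$ these results take the projections and unitaries of $\Q$ as given. This cannot be avoided, since for a single vertex or a single loop the problem is precisely to classify those. For AF ideals the corona algebra can be eliminated. Let $\Lambda$ be the set of nonempty, upward directed, downward closed subsets of $K_0(B)$, with addition of sets.

\begin{theoremB}
Let $G$ be a row-finite graph that satisfies Condition~\textup{(K)} and let $B$ be a stable AF-algebra. The monoid of equivalence classes of all extensions of $C^*(G)$ by $B$ is isomorphic to
$$\Big\{(L,x)\in\prod_{G^0}\Lambda\times\prod_{\rg}K_0(B):L_v=x_v+(A_GL)_v\text{ for }v\in\rg\Big\}$$
modulo the identifications $(L,x)\approx(L-n,\,x+(A_G-I)n)$ for $n\in\prod_{G^0}K_0(B)$.
\end{theoremB}

For essential extensions by $\K$ every $L_v$ equals $\Z$, and only $\coker(A_G-I)$ remains. For a different picture, take $B=M_{2^\infty}\otimes\K$ and let $G$ be the graph
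$$\xymatrix{v_1 \ar@(ul,l) \ar@(dl,l) \ar@/^/[r] & v_2 \ar@/^/[l] \ar@(ur,r) \ar@(dr,r)}$$
so that $A_G-I=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. The elements of $\Lambda$ are the sets $\{g\le a\}$ with $a\in\Z[\frac12]$, the sets $\{g<t\}$ with $t\in\R$, and $\Z[\frac12]$ itself. The sets $L_{v_1}$ and $L_{v_2}$ must be of the same type, and the three types give
$$\{0\}\ \sqcup\ \R/\Z[\tfrac12]\ \sqcup\ \Z[\tfrac12].$$
The last piece is $\ext(C^*(G),B)$. The middle piece consists of uncountably many inequivalent essential extensions, all of which vanish in that group.

Several earlier results classify extensions that need not be absorbing. Goodearl and Handelman \cite{GH} and Elliott and Handelman \cite{EH} studied extensions of AF-algebras by AF-algebras. Gabe, Lin, and Ng \cite{GLN} treated simple ideals with continuous scale. Ng and Wang \cite{NW1,NW2} treated extensions satisfying a pure infiniteness condition when $\Q$ is properly infinite and $K_1$-injective. When $C^*(G)$ is $\OO_\infty$-stable, the theory of Kirchberg and Gabe \cite{Gab} classifies homomorphisms from $C^*(G)$ by ideal-related $KK$-theory. Theorem~A needs no hypothesis on $\Q$ or on the extension, and $C^*(G)$ may have infinitely many ideals, with finite and infinite subquotients mixed in any way.

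The argument of \cite{CK,Tom} rests on Voiculescu's theorem, which is not available here. We replace it by showing that suitable homotopies of Cuntz-Krieger families are implemented by unitaries. Uniqueness theorems of this type for purely infinite algebras go back to R\o rdam \cite{Ror} and Phillips \cite{Phi2}. Our proof uses Berg's technique \cite{Ber}, Phillips' device of absorbing a subdivided homotopy \cite{Phi1}, and his passage from approximate to asymptotic equivalence \cite{Phi2}.

We collect background on extensions in \S\ref{extsec} and on graphs in \S\ref{graphsec}. The result on homotopies is proved in \S\ref{defsec}. In \S\ref{wsec} we construct $\omega$, prove the main theorem, and evaluate $\omega$ on the analogues of 1-sink extensions. The application to AF ideals occupies \S\ref{afsec}.

\section{Ext Preliminaries}\label{extsec}

Throughout, $B$ is a $\sigma$-unital $C^*$-algebra and $\pi:M(B)\to\Q:=M(B)/B$ is the quotient map. An \emph{extension} of a separable $C^*$-algebra $\mathfrak A$ by $B$ is a $*$-homomorphism $\mathfrak A\to\Q$. Our general reference is \cite{Bla}.

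\begin{definition}\label{equiv}
Two extensions $\tau$ and $\sigma$ are \emph{equivalent} if there is a contraction $w\in\Q$ with $\sigma=\Ad(w)\circ\tau$ and $\tau=\Ad(w^*)\circ\sigma$. They are \emph{strongly equivalent} if $w$ can be taken to be the image of a unitary in $M(B)$.
\end{definition}

In this situation $w^*w\tau(a)=\tau(a)$ for all $a$. So for unital $\mathfrak A$ one may take $w$ to be a partial isometry, as in \cite{CK,Tom}. Dilating a lift of $w$ to a unitary shows that $\tau$ and $\sigma$ are equivalent exactly when $\tau\oplus0$ and $\sigma\oplus0$ are strongly equivalent as extensions by $M_2(B)$. For stable $B$ the equivalence classes form an abelian monoid $\E(\mathfrak A,B)$, whose quotient by the split extensions is $\ext(\mathfrak A,B)$.

The next lemma is a form of an argument of Manuilov and Thomsen \cite{MT} and of Phillips and Weaver \cite[Proposition~1.4]{PW}; see also \cite[Lemma~4.3]{GLN}.

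\begin{lemma}\label{patch}
Let $(X_t)_{t\ge0}$ be a bounded continuous path in $\Q$. Let $f_1,f_2,\ldots$ be noncommutative $*$-polynomials in one variable with coefficients in $\Q$, and suppose that $f_i(X_t)\to0$ as $t\to\infty$ for each $i$. Then there is $X\in\Q$ with $\|X\|\le\sup_t\|X_t\|$ and $f_i(X)=0$ for all $i$. If the $X_t$ are unitaries and $X_0=1$, then $X$ can be taken to be the image of a unitary in $M(B)$.
\end{lemma}

\begin{proof}
Lift the path to a continuous path in $M(B)$ with the same bound, consisting of unitaries in the second case. Lift the coefficients to obtain polynomials $\tilde f_i$. Put $\delta=1/10$, and choose $t_n\to\infty$ so that the values $Y_n$ of the lifted path at $t_n$ satisfy $\|Y_{n+1}-Y_n\|<\delta$ and $\|Y_{n+1}-Y_n\|\to0$.

Choose a quasicentral approximate unit $0=e_0\le e_1\le\cdots$ of $B$ with $e_{n+1}e_n=e_n$, and put $d_n=(e_n-e_{n-1})^{1/2}$. We can arrange that $d_n$ commutes within $2^{-n}\delta$ with $Y_1,\ldots,Y_{n+1}$ and with the first $n$ lifted coefficients, and that $\|\tilde f_i(Y_n)d_n\|\le\|f_i(X_{t_n})\|+2^{-n}$ for $i<n$.

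We have $\sum d_n^2=1$ strictly, $d_nd_m=0$ for $|n-m|>1$, and $\|\sum_n d_na_nd_{n+j}\|\le\sup_n\|a_n\|$ for each $j$. It follows that $\Theta((a_n))=\pi(\sum d_na_nd_n)$ is a $*$-homomorphism on the algebra of bounded sequences in $M(B)$ with $\|a_{n+1}-a_n\|\to0$ and $\|[a_n,d_n]\|\to0$. It sends each lifted coefficient, viewed as a constant sequence, to the original coefficient, and it vanishes on sequences with $\|a_nd_n\|\to0$. Hence $X=\Theta((Y_n))$ satisfies $f_i(X)=0$.

In the unitary case the same estimates show that $Y=\sum d_nY_nd_n$ satisfies $\|Y^*Y-1\|,\|YY^*-1\|\le9\delta$. So $Y$ is invertible, and its unitary part lifts the unitary $X$.
\end{proof}

For a unital $C^*$-algebra $C$ we write $U_0(C)$ for the identity component of the unitary group. We say that $C$ is \emph{$K_1$-injective} if every unitary with trivial $K_1$-class lies in $U_0(C)$. By a \emph{$C$-module} we mean a finitely generated projective Hilbert $C$-module, and we call it \emph{big} if it has a direct summand isomorphic to $C$. If $C$ is properly infinite, then the following facts hold by \cite{Cun1}.
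\begin{enumerate}
\item[(P1)] Every $C$-module is isomorphic to a direct summand of every big module.
\item[(P2)] Every element of $K_0(C)$ is the class of a big module, which is unique up to unitary isomorphism.
\item[(P3)] Let $M$ be big. Every element of $K_1(C)$ is the class of a unitary on $M$. If $u$ is a unitary on a $C$-module and $[u]=0$, then $u\oplus1_M$ is homotopic to the identity.
\end{enumerate}
We also need a consequence of these.
\begin{enumerate}
\item[(P4)] If $C$ is in addition $K_1$-injective, and $x,y\in C$ are isometries for which $(1-xx^*)C$ and $(1-yy^*)C$ are big, then $hx=y$ for some $h\in U_0(C)$.
\end{enumerate}
Indeed, (P2) extends $yx^*$ to a unitary, and (P3) lets us modify this unitary on $(1-xx^*)C$ so that its $K_1$-class vanishes.

\begin{definition}
An isometry $S$ in a unital $C^*$-algebra $C$ is \emph{large} if for every $z\in\T$ and $\epsilon>0$ there is an isometry $x\in C$ with $\|Sx-zx\|<\epsilon$.
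\end{definition}

For isometries $x,x'$ and $z,z'\in\T$, the identity $x^*x'=(Sx)^*(Sx')$ gives
\begin{equation}\label{orth}
|z-z'|\,\|x^*x'\|\le\|Sx-zx\|+\|Sx'-z'x'\|.
\end{equation}
In particular an algebra with a large isometry is properly infinite. We allow the zero algebra in all of these notions.

\begin{lemma}\label{large}
Let $S$ be an isometry in a unital $C^*$-algebra $C$.
\begin{enumerate}
\item If $1-SS^*$ is full, then $S$ is large.
\item If $C$ is simple and purely infinite, and $S-z$ is not left invertible for any $z\in\T$, then $S$ is large.
\item If $C$ is properly infinite, then $U_0(C)$ contains a large unitary. If $C$ is also $K_1$-injective, then $gS$ is large for some $g\in U_0(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $1=\sum_{i=1}^ka_i^*a_i$ with $a_i\in(1-SS^*)C$. Then
$$x=n^{-1/2}\sum_{i=1}^k\sum_{j=0}^{n-1}\bar z^jS^{in+j}a_i$$
is an isometry, and $\|Sx-zx\|\le2n^{-1/2}$.

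(2) Put $a=(S-z)^*(S-z)$, and take a continuous $f\ge0$ supported in $[0,\epsilon^2]$ with $f(0)=1$. Then $f(a)\ne0$, so $x=f(a)b$ is an isometry for some $b\in C$. It satisfies $\|Sx-zx\|\le\epsilon$.

(3) The algebra $C$ contains $\OO_\infty$ unitally. By (2), any $Z\in U_0(\OO_\infty)$ with full spectrum is large. Let $t_1,t_2\in C$ be isometries with orthogonal ranges. In the $K_1$-injective case (P4) gives $g\in U_0(C)$ with $gSt_1=t_1Z$, and then $gS$ is large.
\end{proof}

\begin{lemma}\label{largepath}
Let $P\in\Q$ be a projection such that $C=P\Q P$ is $K_1$-injective. Let $g\in U_0(C)$, and suppose that $S$ and $gS$ are large isometries in $C$. Then there is a path of unitaries $(g(t))_{t\in[0,4]}$ from $1$ to $g$ such that $t\mapsto g(t)S$ is large in $C([i,i+1],C)$ for $i=0,1,2,3$.
\end{lemma}

\begin{proof}
Choose distinct $z_n\in\T$ with $z_n\to1$. By \eqref{orth} there are isometries $x_n\in C$ with $\|Sx_n-z_nx_n\|\to0$ and $\|x_n^*x_{n+1}\|\to0$. Join $x_n$ to $x_{n+1}$ by the path $x_n\cos\theta+x_{n+1}\sin\theta$. Lemma~\ref{patch} then gives an isometry $x\in C$ with $Sx=x$. In the same way we obtain an isometry $y$ with $gSy=y$. By \eqref{orth} with $z'=-1$, the complements of the ranges of $x$ and $y$ are big. So (P4) gives a path of unitaries $h(t)$, $t\in[0,1]$, with $h(0)=1$ and $h(1)x=y$.

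Let $t_1,t_2$ be isometries with orthogonal ranges, and let $Z_t$ be a path of unitaries from $1$ to a large unitary $Z$. Put
\begin{gather*}
a(t)=1+xt_1(Z_t-1)t_1^*x^*,\qquad b(t)=1+yt_1(Z_t-1)t_1^*y^*,\\
S_1=a(1)S,\qquad m(t)=h(t)\big(S_1h(t)^*S_1^*+1-S_1S_1^*\big).
\end{gather*}
By \eqref{orth}, an isometry $x'$ with $Sx'$ close to $zx'$, for a fixed $z\ne1$, is almost fixed by every $a(t)$. Hence the path $a(t)S$ is large, the case $z=1$ following by approximation. Likewise the path $b(t)gS$ is large. So is the path $m(t)S_1=h(t)S_1h(t)^*$.

Let $S_2=m(1)S_1$ and $k=b(1)g\,a(1)^*m(1)^*\in U_0(C)$. With $Z'=1+t_1(Z-1)t_1^*$ we have $S_2y=yZ'$ and $kS_2y=b(1)gSy=yZ'$. Thus $ky=y$. Since $y(1-t_1t_1^*)C$ is big, (P3) gives a path of unitaries $k(t)$ from $1$ to $k$ with $k(t)yt_1=yt_1$. Then $k(t)S_2yt_1=yt_1Z$, so the path $k(t)S_2$ is large. Now concatenate the four paths $a(t)$, $m(t)a(1)$, $k(t)m(1)a(1)$, and $b(1-t)g$.
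\end{proof}

\section{Preliminaries on Graph $C^*$-Algebras}\label{graphsec}

A graph $G=(G^0,G^1,r,s)$ is always countable and, except in Remark~\ref{desing}, row-finite. The algebra $C^*(G)$ is universal for mutually orthogonal projections $p_v$ and partial isometries $s_e$ with
$$s_e^*s_e=p_{r(e)}\quad(e\in G^1),\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\in\rg).$$
For a path $\mu=e_1\cdots e_n$ we put $s_\mu=s_{e_1}\cdots s_{e_n}$, and vertices count as paths of length zero. The entry $A_G(v,v')$ of the vertex matrix is the number of edges from $v$ to $v'$. We regard $A_G-I$ as a map from vectors indexed by $G^0$ to vectors indexed by $\rg$.

A \emph{cycle} is a closed path of positive length whose edges have distinct sources, and a \emph{component} is a strongly connected component. We call a cycle \emph{solitary} if it is an entire component. Distinct solitary cycles are disjoint, and we fix a base vertex on each. The graph satisfies \emph{Condition}~(K) if it has no solitary cycles, and \emph{Condition}~(L) if every cycle has an exit. If a component contains an edge and is not a cycle, then each of its vertices $v$ has two distinct first return paths, so $p_v$ is properly infinite.

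\begin{lemma}\label{vertexwise}
Two extensions $\tau,\sigma:C^*(G)\to\Q$ are equivalent if and only if there are $w_v\in\Q$ such that, for all $v\in G^0$ and $e\in G^1$,
$$w_v^*w_v=\tau(p_v),\qquad w_vw_v^*=\sigma(p_v),\qquad\sigma(s_e)=w_{s(e)}\tau(s_e)w_{r(e)}^*.$$
\end{lemma}

\begin{proof}
If $w$ implements an equivalence, take $w_v=w\tau(p_v)$. For the converse, enumerate $G^0$ and interpolate linearly between the partial sums of $\sum w_v$. This path of contractions satisfies the relations of Definition~\ref{equiv} asymptotically, and Lemma~\ref{patch} applies.
\end{proof}

\begin{remark}\label{desing}
Let $G$ be any countable graph and let $B$ be stable. Restriction to a corner is a bijection $\E(C^*(G)\otimes\K,B)\to\E(C^*(G),B)$. For surjectivity one tensors an extension with $\K$. For injectivity, suppose that $w$ implements an equivalence between the restrictions of $\tau$ and $\sigma$. Apply Lemma~\ref{patch} to a path interpolating the elements $\sum_{i\le n}\sigma(q_n\otimes e_{i1})w\tau(q_n\otimes e_{1i})$, where $q_n$ is the sum of the first $n$ vertex projections.

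A desingularization $\tilde G$ of $G$ is row-finite, satisfies Condition~(K) exactly when $G$ does, and has $C^*(\tilde G)\otimes\K\cong C^*(G)\otimes\K$ \cite{DT2}. So our results for $\tilde G$ compute $\E(C^*(G),B)$.
\end{remark}

\section{Homotopies of Cuntz-Krieger Families}\label{defsec}

We first study one component at a time. Until Definition~\ref{admissible}, $C$ is a unital $C^*$-algebra and $F$ is a finite strongly connected graph with at least one edge. For families $E=(E_v)_{v\in F^0}$ of $C$-modules and $w=(w_v)_{v\in F^0}$ of operators, put
$$(AE)_v=\bigoplus_{s(e)=v}E_{r(e)},\qquad(Aw)_v=\bigoplus_{s(e)=v}w_{r(e)}.$$

\begin{definition}
Let $N$ be a family of $C$-modules. A \emph{system} with \emph{boundary} $N$ consists of a family $E$ of $C$-modules and unitaries
$$\bS_v:N_v\oplus(AE)_v\rightarrow E_v\qquad(v\in F^0).$$
It is \emph{closed} if $N=0$. For systems $\bS$ and $\bT$ with the same boundary, put
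$$d(\bS,\bT)=\inf_w\max_v\|w_v\bS_v-\bT_v(1\oplus(Aw)_v)\|,$$
where $w$ runs over the families of unitaries from the modules of $\bS$ to those of $\bT$. The systems are \emph{isomorphic} if the maximum is zero for some $w$.
\end{definition}

The boundary will record the edges that leave the component. The function $d$ is a pseudometric with values in $[0,\infty]$. Systems can be added, and $d(\bS\oplus\bS',\bT\oplus\bT')\le\max\{d(\bS,\bT),d(\bS',\bT')\}$. A \emph{homotopy} of systems is a continuous path of the unitaries $\bS_v$ on fixed modules. We write $S_e:E_{r(e)}\to E_{s(e)}$ for the components of $\bS$ and $S_\mu$ for their products, and we regard $N_v$ as a submodule of $E_v$ by means of $\bS_v$.

\begin{lemma}\label{berg}
Let $\bS$ be a system, and for each $v$ let $g_v$ be a unitary on $N_v$ that is homotopic to the identity. Then $d(\bS,\bS(g\oplus1))=0$.
\end{lemma}

\begin{proof}
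Choose paths of unitaries $g_v(t)$ with $g_v(0)=1$ and $g_v(1)=g_v$. For each $n$,
$$E_v=\bigoplus_{s(\mu)=v,\ |\mu|<n}S_\mu N_{r(\mu)}\ \oplus\bigoplus_{s(\mu)=v,\ |\mu|=n}S_\mu E_{r(\mu)}.$$
Let $w_v$ act as $g_{r(\mu)}(1-|\mu|/n)$ on $S_\mu N_{r(\mu)}$ and as the identity on the second sum. The unitary $\bS_v(g_v\oplus(Aw)_v)\bS_v^*$ acts as $g_{r(\mu)}(1-(|\mu|-1)/n)$ on $S_\mu N_{r(\mu)}$ for $1\le|\mu|\le n$, and it agrees with $w_v$ on the complement of these submodules. The difference of the two unitaries tends to zero as $n\to\infty$.
\end{proof}

Call a system $\bS$ \emph{dominant} if, for every closed system $\bV$ and every $\epsilon>0$, there is a system $\bS'$ with $d(\bS,\bS'\oplus\bV)<\epsilon$.

\begin{lemma}\label{dominant}
Let $C$ be properly infinite and let $\bS$ be a system whose modules $E_v$ are big. Suppose either that $F$ is not a cycle, or that $F$ is a cycle $c$ based at $v_0$ and $S_c$ is large in the algebra of adjointable operators on $E_{v_0}$. Then $\bS$ is dominant.
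\end{lemma}

\begin{proof}
Let $\bV$ be a closed system with modules $M_v$. It suffices to find isometries $\xi_v:M_v\to E_v$ for which the norms
\begin{equation}\label{inter}
\Big\|\xi_v-\sum_{s(e)=v}S_e\xi_{r(e)}V_e^*\Big\|
\end{equation}
are arbitrarily small. Indeed, the two terms in \eqref{inter} are then close isometries, so a unitary $g_v$ close to $1$ carries the second to the first. The system $(g_v\bS_v)$ is close to $\bS$, and it is the direct sum of a copy of $\bV$ and a system on the modules $E_v\ominus\xi_vM_v$.

Suppose that $F$ is not a cycle. Each vertex emits uncountably many infinite paths. So we can choose infinite paths $\zeta_v$ with source $v$ that are not eventually periodic and of which no two have a common tail. Then $\zeta_v\ne\nu\zeta_{r(\nu)}$ for every path $\nu$ from $v$ of positive length. Given $n$, we can therefore choose initial segments $\beta_v$ of $\zeta_v$ with $S_{\beta_v}^*S_\nu S_{\beta_{r(\nu)}}=0$ whenever $s(\nu)=v$ and $1\le|\nu|<n$. By (P1) there are isometries $x_v:M_v\to S_{\beta_v}E_{r(\beta_v)}$. The operators
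$$\xi_v^{(k)}=\sum_{s(\mu)=v,\ |\mu|=k}S_\mu x_{r(\mu)}V_\mu^*$$
are isometries, and those with $0\le k<n$ have orthogonal ranges. Moreover $\sum_{s(e)=v}S_e\xi^{(k)}_{r(e)}V_e^*=\xi_v^{(k+1)}$. Hence the isometries $\xi_v=n^{-1/2}\sum_{k<n}\xi_v^{(k)}$ make \eqref{inter} at most $2n^{-1/2}$.

Suppose that $F$ is a cycle. Then $V_c$ is a unitary. Choose distinct $z_1,\ldots,z_k\in\T$ and continuous functions $f_i\ge0$ on $\T$, supported within $\epsilon$ of $z_i$, with $\sum f_i^2=1$. By (P1) and largeness there are isometries $x_i:M_{v_0}\to E_{v_0}$ with $\|S_cx_i-z_ix_i\|<\delta$. Put $\xi=\sum x_if_i(V_c)$. By \eqref{orth}, as $\delta\to0$ we have $\xi^*\xi\to1$ and
$$\limsup\|S_c\xi-\xi V_c\|^2\le\Big\|\sum_i|z_i-V_c|^2f_i(V_c)^2\Big\|\le\epsilon^2.$$
For small $\delta$ put $\xi_{v_0}=\xi(\xi^*\xi)^{-1/2}$. Going backwards around the cycle, define the remaining $\xi_v$ so that \eqref{inter} vanishes for $v\ne v_0$. At $v_0$ it is less than $2\epsilon$.
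\end{proof}

\begin{proposition}\label{unique}
Let $C$ be properly infinite, and let $\bS$ and $\bT$ be dominant systems with the same modules and the same boundary. If $[\bT_v\bS_v^*]=0$ in $K_1(C)$ for every $v$, then $d(\bS,\bT)=0$.
\end{proposition}

\begin{proof}
Call a closed system $\bV$ \emph{null} if there is a closed system $\bZ$ such that $\bZ\oplus\bV$ is homotopic to a system isomorphic to $\bZ$.

\emph{Step 1: if $\bV$ is null, then $d(\bS,\bS\oplus\bV)=0$, and likewise for $\bT$.} Subdivide the homotopy to obtain closed systems $\bZ_0,\ldots,\bZ_k$ with $d(\bZ_i,\bZ_{i+1})<\epsilon$ and $\bZ_k\cong\bZ_0\oplus\bV$. Put $\bY=\bZ_0\oplus\cdots\oplus\bZ_{k-1}$. Then $\bZ_1\oplus\cdots\oplus\bZ_k\cong\bY\oplus\bV$, so $d(\bY,\bY\oplus\bV)<\epsilon$. Choosing $\bS'$ with $d(\bS,\bS'\oplus\bY)<\epsilon$, we get $d(\bS,\bS\oplus\bV)<3\epsilon$.

\emph{Step 2: closing up $\bS$ and $\bT$.} By (P2) there are big modules $E'_v$ with $[E'_v]=-[E_v]$. Since $[E_v]=[N_v]+[(AE)_v]$, the big modules $(AE')_v$ and $N_v\oplus E'_v$ have the same class. Choose unitaries $\rho_v:(AE')_v\to N_v\oplus E'_v$. Let $\bar\bS$ be the closed system on $E\oplus E'$ given by
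$$(AE)_v\oplus(AE')_v\xrightarrow{\ 1\oplus\rho_v\ }(AE)_v\oplus N_v\oplus E'_v\xrightarrow{\ \bS_v\oplus1\ }E_v\oplus E'_v,$$
and define $\bar\bT$ in the same way. We claim that $\rho$ can be chosen so that both are null.

Identify each $E_v\oplus E'_v$ with one big module $O$ of class zero. Since $O\cong O\oplus O$, there is a unital copy of $\OO_2$ among the operators on $O$. Let $\bZ$ be a closed system with all modules equal to $O$ and all components $Z_e$ in $\OO_2$. Any two such systems are homotopic, because the unitary group of $\OO_2$ is connected \cite{Cun1}. The system $\bZ\oplus\bZ$ is isomorphic to one of them.

By (P3) we may compose $\rho_v$ with a unitary on $E'_v$ so that $[\bar\bS_v\bZ_v^*]=0$. Then also $[\bar\bT_v\bZ_v^*]=0$, by hypothesis. By (P3) again, $\bZ\oplus\bar\bS$ and $\bZ\oplus\bar\bT$ are homotopic to $\bZ\oplus\bZ$. This proves the claim.

\emph{Step 3: $d(\bS\oplus\bar\bT,\bT\oplus\bar\bS)=0$.} Given a system $\bY$ with boundary $N\oplus N$, close up the second copy of $N$ by means of $\rho$, as in Step~2. The result is a system $\bY^\sharp$ with boundary $N$. Using unitaries of the form $w_v\oplus1_{E'_v}$, we see that this operation does not increase $d$. Take $\bY=\bS\oplus\bT$, and let $g_v$ be the flip of $N_v\oplus N_v$. Then
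$$\bY^\sharp\cong\bS\oplus\bar\bT\qquad\text{and}\qquad(\bY(g\oplus1))^\sharp\cong\bar\bS\oplus\bT.$$
The flip is homotopic to the identity, so Lemma~\ref{berg} applies.

The three steps show that consecutive terms of the sequence $\bS$, $\bS\oplus\bar\bT$, $\bT\oplus\bar\bS$, $\bT$ are at distance zero.
\end{proof}

We now return to a row-finite graph $G$.

\begin{definition}\label{admissible}
Let $(\tau_t)_{t\in[0,1]}$ be a pointwise continuous path of extensions of $C^*(G)$ such that each $P_v=\tau_t(p_v)$ is independent of $t$. The path is \emph{admissible} if one of the following holds for each solitary cycle $c$.
\begin{enumerate}
\item[(a)] For the vertices $v$ of $c$ there are paths of unitaries $h_v(t)$ in $P_v\Q P_v$, with $h_v(0)=P_v$, such that $\tau_t(s_e)=h_{s(e)}(t)\tau_0(s_e)h_{r(e)}(t)^*$ for all edges $e$ of $c$.
\item[(b)] The isometry $t\mapsto\tau_t(s_c)$ is large in $C([0,1],P_v\Q P_v)$, where $v$ is the base of $c$.
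\end{enumerate}
\end{definition}

\begin{lemma}\label{approx}
Let $(\tau_t)$ be admissible, let $R\subseteq G^0$ be finite, and let $\epsilon>0$. There is a path of unitaries $w(t)$ in $\Q$, commuting with all the $P_v$, such that $w(0)=1$ and
$$\|w(t)\tau_0(s_e)w(t)^*-\tau_t(s_e)\|<\epsilon\qquad(t\in[0,1],\ s(e)\in R).$$
\end{lemma}

\begin{proof}
For each vertex of $R$ that has two distinct first return paths, add the vertices of two such paths to $R$. Then every component of the subgraph spanned by $R$ that is a cycle is a solitary cycle of $G$.

We work in $D=C([0,1],\Q)$. Let $S_e\in D$ be the constant function $\tau_0(s_e)$, and let $T_e\in D$ be the function $t\mapsto\tau_t(s_e)$. We construct unitaries $w_v\in P_vDP_v$ with $w_v(0)=P_v$ and
\begin{equation}\label{goal}
\|w_{s(e)}S_e-T_ew_{r(e)}\|<\epsilon\qquad(s(e)\in R),
\end{equation}
taking $w_v=P_v$ if $v\notin R$ or $v$ is a sink. Then $w=1+\sum_{v\in R}(w_v-P_v)$ has the required properties.

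Treat the finitely many components $F$ of the subgraph in an order such that $w_{r(e)}$ is already defined for each edge $e$ of $G$ leaving $F$. If $F$ is a single vertex $v\in\rg$ with no edge, put $w_v=\sum_{s(e)=v}T_ew_{r(e)}S_e^*$.

Otherwise fix $v_0\in F^0$, taking the base if $F$ is a cycle, and put $C=P_{v_0}DP_{v_0}$. If $v$ can be reached from $v_0$, then $P_v\precsim P_{v_0}$. So $E_v=P_vDP_{v_0}$ is a $C$-module, and the operators from $E_v$ to another such module $E_{v'}$ are the elements of $P_{v'}DP_v$. For $v\in F^0$ the module $E_v$ is big. Let $N_v$ be the sum of the $E_{r(e)}$ over the edges $e$ from $v$ that leave $F$. The $S_e$ define a system $\bS$ with boundary $N$. Define a system $\bT$ by using $T_e$ for the edges of $F$ and $T_ew_{r(e)}$ for the edges that leave $F$. The two systems agree at $t=0$, so each $\bT_v\bS_v^*$ is homotopic to the identity.

We claim that $d(\bS,\bT)=0$. If $F$ is not a cycle, or is a cycle satisfying (b), then $C$ is properly infinite, and the claim follows from Lemma~\ref{dominant} and Proposition~\ref{unique}. If $F$ is a cycle satisfying (a), then $\bT$ is isomorphic to the system $(h_v^*\bT_v(1\oplus(Ah)_v))$. This system agrees with $\bS$ on the edges of $F$, so it has the form $\bS(g\oplus1)$ with $g_v(0)=1$. The claim then follows from Lemma~\ref{berg}.

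Choose unitaries $y_v\in P_vDP_v$ with $\|y_v\bS_v-\bT_v(1\oplus(Ay)_v)\|<\epsilon/2$ for $v\in F^0$. Evaluating at $0$ gives $\|y_v(0)^*\bS_v-\bS_v(1\oplus(Ay(0)^*)_v)\|<\epsilon/2$. Hence the unitaries $w_v(t)=y_v(t)y_v(0)^*$ satisfy $\|w_v\bS_v-\bT_v(1\oplus(Aw)_v)\|<\epsilon$. This gives \eqref{goal} for every edge with source in $F$.
\end{proof}

\begin{theorem}\label{rigid}
The endpoints of an admissible path are strongly equivalent.
\end{theorem}

\begin{proof}
Write $G^0$ as an increasing union of finite sets $R_n$, and put $\tau_t^{(0)}=\tau_t$. Given an admissible path $\tau^{(n-1)}_t$ starting at $\tau_0$, apply Lemma~\ref{approx} with $R_n$ and $2^{-n}$ to obtain $w_n(t)$. Put $\tau_t^{(n)}=\Ad(w_n(t)^*)\circ\tau_t^{(n-1)}$. This is again an admissible path starting at $\tau_0$, and $\|\tau^{(n)}_t(s_e)-\tau_0(s_e)\|<2^{-n}$ for $s(e)\in R_n$.

Define a continuous path of unitaries with $X_0=1$ by
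$$X_{n+t}=w_1(1)\cdots w_n(1)w_{n+1}(t)\qquad(n\ge0,\ t\in[0,1]).$$
We have $\Ad(X_n)\circ\tau_1^{(n)}=\tau_1$. So for $n\ge1$ and $s(e)\in R_n$,
\begin{align*}
\|X_{n+t}\tau_0(s_e)X_{n+t}^*-\tau_1(s_e)\|&=\|w_{n+1}(t)\tau_0(s_e)w_{n+1}(t)^*-\tau_1^{(n)}(s_e)\|\\
&\le2^{-n-1}+\|\tau_t^{(n)}(s_e)-\tau_1^{(n)}(s_e)\|\le2^{2-n}.
\end{align*}
The $X_t$ commute with every $P_v$, and Lemma~\ref{patch} completes the proof.
\end{proof}

\section{The Wojciech Map}\label{wsec}

Fix a row-finite graph $G$, an extension $\tau:C^*(G)\to\Q$, and a set $\Omega$ of solitary cycles. Under Condition~(K) the set $\Omega$ is necessarily empty. Let $\Omega^1$ be the set of edges on the cycles in $\Omega$, and let $\D_\Omega$ be the $C^*$-subalgebra generated by all the $p_v$ and by the $s_e$ with $e\in\Omega^1$. Put $P_v=\tau(p_v)$ and $S_e=\tau(s_e)$, and let $U_v$ be the unitary group of $P_v\Q P_v$. Define groups
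\begin{align*}
\U&=\Big\{u\in\prod_{\rg}U_v:u_{s(e)}S_e=S_e\text{ for }e\in\Omega^1\Big\},\\
\W&=\Big\{w\in\prod_{G^0}U_v:w_{s(e)}S_e=S_ew_{r(e)}\text{ for }e\in\Omega^1\Big\}.
\end{align*}
The group $\U$ is a product of unitary groups of corners of $\Q$, and we give it the product topology. Formula \eqref{action} defines an action of $\W$ on $\U$ by homeomorphisms. Let $\coker^\Omega_\tau(A_G-I)$ be the set of orbits of $\W$ on $\pi_0(\U)$. For $\Omega=\emptyset$ this is $\coker_\tau(A_G-I)$.

Each $u\in\U$ defines an extension $\tau^u$ by $\tau^u(p_v)=P_v$ and $\tau^u(s_e)=u_{s(e)}S_e$. By Lemma~\ref{vertexwise},
\begin{equation}\label{orbit}
\tau^u\text{ is equivalent to }\tau^{u'}\quad\Longleftrightarrow\quad u'\in\W\cdot u.
\end{equation}
The implementing unitaries lie in $\W$ because $\tau^u$ and $\tau^{u'}$ both agree with $\tau$ on $\D_\Omega$.

\begin{definition}
Let $\sigma$ be an extension whose restriction to $\D_\Omega$ is equivalent to that of $\tau$, by means of $w\in\Q$. Put $w_v=wP_v$, and define $u\in\U$ by
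\begin{equation}\label{udef}
u_v=\sum_{s(e)=v}w_v^*\,\sigma(s_e)\,w_{r(e)}\,\tau(s_e)^*.
\end{equation}
The \emph{Wojciech class} $\omega(\sigma)$ is the class of $u$ in $\coker_\tau^\Omega(A_G-I)$.
\end{definition}

By Lemma~\ref{vertexwise}, $\sigma$ is equivalent to $\tau^u$. So \eqref{orbit} shows that $\omega(\sigma)$ is independent of $w$ and depends only on the equivalence class of $\sigma$.

\begin{definition}
Let $c$ be a solitary cycle with base $v$. An extension $\sigma$ is \emph{ample at} $c$ if one of the following holds in $C=\sigma(p_v)\Q\sigma(p_v)$:
\begin{enumerate}
\item[(i)] the projection $\sigma(p_v-s_cs_c^*)$ is full in $C$;
\item[(ii)] $C$ is $K_1$-injective and $\sigma(s_c)$ is large.
\end{enumerate}
It is \emph{ample} if it is ample at every solitary cycle.
\end{definition}

These properties are invariant under equivalence. The projection $p_v-s_cs_c^*$ is equivalent to the direct sum of the $p_{r(f)}$ over the exits $f$ of $c$. Thus (i) depends only on the classes of the vertex projections in $V(\Q)$.

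\begin{theorem}\label{main}
Let $G$ be a row-finite graph, let $B$ be $\sigma$-unital, and let $\Omega$ be a set of solitary cycles. Let $\tau$ be an extension of $C^*(G)$ by $B$ that is ample at every solitary cycle outside $\Omega$. Consider the extensions that are ample at every solitary cycle outside $\Omega$ and whose restrictions to $\D_\Omega$ are equivalent to that of $\tau$. Then $\omega$ is a bijection from the set of their equivalence classes onto $\coker_\tau^\Omega(A_G-I)$.

The same holds with strong equivalence throughout, if $\W$ is replaced by the subgroup of families $(\pi(X)P_v)_v$, where $X\in M(B)$ is a unitary such that $\pi(X)$ commutes with $\tau(\D_\Omega)$.
\end{theorem}

When $\Omega$ consists of all solitary cycles, the ampleness hypotheses are vacuous, and the theorem applies to every extension.

\begin{proof}
Let $\Omega'$ be the set of solitary cycles outside $\Omega$ at which (i) fails for $\tau$, and hence for every $\tau^u$. If $v$ is the base of a cycle in $\Omega'$, then $P_v\Q P_v$ is properly infinite and $K_1$-injective, by (ii).

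To prove surjectivity, let $u\in\U$. For each $c\in\Omega'$, with base $v$, Lemma~\ref{large}(3) allows us to multiply $u_v$ by an element of $U_0(P_v\Q P_v)$ so that $\tau^u(s_c)$ becomes large. Since solitary cycles are disjoint, these changes do not interfere with one another or with the cycles in $\Omega$. They do not change the class of $u$ in $\pi_0(\U)$. Now $\tau^u$ is ample outside $\Omega$, and $\omega(\tau^u)$ is the class of $u$.

To prove injectivity, it suffices by \eqref{orbit} to show the following: if $u$ and $u'$ lie in the same path component of $\U$, and $\tau^u$ and $\tau^{u'}$ are ample outside $\Omega$, then they are strongly equivalent. Replacing $\tau$ by $\tau^{u'}$ and $u$ by $uu'^*$, we may assume that $u'=1$. Choose a path $(u(t))_{t\in[0,4]}$ in $\U$ from $1$ to $u$.

We modify this path at the base $v$ of each cycle $c=e_1\cdots e_l$ in $\Omega'$. Writing $\mu_i=e_1\cdots e_i$, we have $\tau^{u(t)}(s_c)=u_v(t)\tilde u(t)S_c$, where
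$$\tilde u(t)=\prod_{i=1}^{l-1}\big(S_{\mu_i}u_{r(e_i)}(t)S_{\mu_i}^*+P_v-S_{\mu_i}S_{\mu_i}^*\big)$$
does not involve $u_v(t)$. Apply Lemma~\ref{largepath} to $S_c$ and $g=u_v\tilde u(1)$, and replace $u_v(t)$ by $g(t)\tilde u(t)^*$. This does not change the endpoints.

Now $\tau^{u(t)}$ is admissible on each interval $[i,i+1]$. The cycles in $\Omega$ satisfy (a) with $h_v(t)=P_v$. Those in $\Omega'$ satisfy (b) by construction. For any other solitary cycle $c$, the defect projection of $t\mapsto\tau^{u(t)}(s_c)$ is unitarily equivalent to the constant full projection $P_v-S_cS_c^*$, so (b) holds by Lemma~\ref{large}(1). Four applications of Theorem~\ref{rigid} show that $\tau$ and $\tau^u$ are strongly equivalent.

For the last assertion, use in \eqref{udef} an element $w$ that is the image of a unitary in $M(B)$. Then $\sigma$ is strongly equivalent to $\tau^u$, and \eqref{orbit} holds for strong equivalence with the stated subgroup. The rest of the proof is unchanged.
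\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma~\ref{vertexwise} to the graph with vertex set $G^0$ and no edges. It shows that the restrictions of $\sigma$ and $\tau$ to $\D_\emptyset$ are equivalent exactly when $\sigma(p_v)\sim\tau(p_v)$ for all $v$. So the first assertion is a case of Theorem~\ref{main}.

The Cuntz-Krieger relations force $\xi_v=(A_G\xi)_v$ for $v\in\rg$. Conversely, if $B$ is stable, then $\Q$ contains a sequence of isometries with orthogonal ranges. So any solution $\xi$ can be represented by mutually orthogonal projections $P_v\in\Q$. The entries of partial isometries implementing $\bigoplus_{s(e)=v}P_{r(e)}\sim P_v$ then form a Cuntz-Krieger family.
\end{proof}

\begin{proposition}\label{sharp}
If $G$ does not satisfy Condition~\textup{(K)}, then there are inequivalent extensions $\tau$ and $\sigma$ of $C^*(G)$ by $\K$ with $\sigma(p_v)=\tau(p_v)$ for all $v$ and $\omega(\sigma)=\omega(\tau)$ in $\coker_\tau(A_G-I)$.
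\end{proposition}

\begin{proof}
Let $c$ be a solitary cycle with base $v$. Let $\varphi$ be the representation of $C^*(G)$ on the $\ell^2$-space of the infinite paths ending in $ccc\cdots$, in which $s_e$ prefixes $e$. The only such path with source $v$ is $ccc\cdots$ itself, so $\varphi(s_c)=\varphi(p_v)$ has rank one. Let $\tau$ be the image in the Calkin algebra of the infinite multiple of $\varphi$. Put $u_v=-P_v$ and $u_{v'}=P_{v'}$ for $v'\ne v$, and let $\sigma=\tau^u$. Then $u$ is homotopic to $1$. However, $\tau(p_v-s_c)=0$ while $\sigma(p_v-s_c)=2P_v\ne0$.
\end{proof}

\begin{remark}\label{abelian}
Let $J_v$ be the ideal of $\Q$ generated by $P_v$, so that $J_{r(e)}\subseteq J_{s(e)}$. In $K_1(J_v)$ the action \eqref{action} subtracts $((A_G-I)[w])_v$ from $[u_v]$. So if every map $\pi_0(U_v)\to K_1(J_v)$ is bijective, then
$$\coker_\tau(A_G-I)=\coker\Big(A_G-I:\prod_{G^0}K_1(J_v)\rightarrow\prod_{\rg}K_1(J_v)\Big).$$
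\end{remark}

\begin{example}\label{calkin}
Let $B=\K$, and let $c$ be a solitary cycle with base $v$. The representation $\varphi$ above, composed with gauge automorphisms, gives for each $z\in\T$ a character of $p_vC^*(G)p_v$ with $s_c\mapsto z$. The Calkin algebra is simple, purely infinite, and $K_1$-injective. So every essential extension is ample, by Lemma~\ref{large}(2). Conversely, an ample extension that is nonzero on every $p_v$ sends each cycle without an exit to a unitary with full spectrum, and is therefore essential by \cite[Theorem~1.2]{Szy}.

All nonzero projections in the Calkin algebra are equivalent, and $-\ind$ identifies $\pi_0(U_v)$ with $\Z$. Thus Theorem~\ref{main} identifies the classes of essential extensions with the cokernel of $A_G-I:\prod_{G^0}\Z\to\prod_{\rg}\Z$. If $\tau$ is split and agrees with $\sigma$ on the projections $p_v$ and $s_es_e^*$, then \eqref{udef} gives the vector with entries $-\sum_{s(e)=v}\ind\sigma(s_e)\tau(s_e)^*$, the indices being taken in the corners $\tau(s_es_e^*)$. This is Tomforde's Wojciech map.
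\end{example}

We next evaluate $\omega$ on the analogues of the 1-sink extensions of \cite{RTW}. Let $B$ be stable, and let $x=(x_v)_{v\in G^0}$ be a family of projections in $B$. Consider the Hilbert $B$-modules
$$H_v(x)=\bigoplus_{s(\mu)=v}x_{r(\mu)}B=x_vB\oplus\bigoplus_{s(e)=v}H_{r(e)}(x).$$
The inclusions $H_{r(e)}(x)\to H_{s(e)}(x)$ satisfy the Cuntz-Krieger relations modulo compact operators. Embedding $\bigoplus_vH_v(x)$ in $B$ by Kasparov's stabilization theorem, we obtain an extension $\tau_x$. For $B=\K$ it is the extension given by a new sink that receives $\operatorname{rank}x_v$ edges from each vertex $v$. Let $B_v(x)$ be the ideal generated by the $x_{r(\mu)}$ with $s(\mu)=v$. Call a Hilbert module $H$ \emph{stable} if $H\cong\ell^2\otimes H$.

\begin{proposition}\label{vectors}
Every $\tau_x$ is ample. Suppose that all the modules $H_v(x)$ and $H_v(y)$ are stable. Then $\tau_x$ and $\tau_y$ are equivalent if and only if $B_v(x)=B_v(y)$ for all $v$ and $[x]=[y]$ in
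$$\coker\Big(A_G-I:\prod_{G^0}K_0(B_v(x))\rightarrow\prod_{\rg}K_0(B_v(x))\Big).$$
\end{proposition}

\begin{proof}
Let $H$ be a stable countably generated module, and let $J$ be the ideal generated by its inner products. Then $J$ determines $H$ up to isomorphism \cite{MP}. The corona algebra of $\K(H)$ is properly infinite, and it is $K_1$-injective because $\K(H)$ is stable \cite[\S4]{GR}. So the index identifies the components of its unitary group with $K_0(J)$.

If $c$ is a cycle with base $v$, then $H_v(x)$ has the form $\ell^2\otimes H'$, and $\tau_x(s_c)$ is the image of the unilateral shift tensored with $1$. The shift is large in the algebra of bounded operators on $\ell^2$, as one sees from approximate eigenvectors with widely separated supports. Thus $\tau_x$ satisfies (ii).

Suppose that $\tau_x(p_v)\sim\tau_y(p_v)$. Modulo $B_v(y)$, the stable module $H_v(x)$ has compact identity operator, and so it is zero. By symmetry $B_v(x)=B_v(y)$. Conversely, if these ideals agree for all $v$, then in \eqref{udef} we may take $w_v$ to be the image of a unitary $H_v(x)\to H_v(y)$. Then $u_v$ lifts to a partial isometry with kernel $x_vB$ and with cokernel isomorphic to $y_vB$. So $-\ind u_v=[y_v]-[x_v]$. Now apply Theorem~\ref{main} and Remark~\ref{abelian}.
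\end{proof}

For a finite graph with $n$ vertices the stability hypothesis costs nothing. Indeed, $\tau_x$ is equivalent to $\tau_{A_G^nx}$, whose modules are the sums over the paths of length at least $n$. These modules are stable, because every such path contains a cycle.

\section{Extensions by AF-Algebras}\label{afsec}

In this section $B$ is separable, has real rank zero and stable rank one, and satisfies $K_1(B)=0$. Every AF-algebra has these properties. They pass to hereditary subalgebras of $B\otimes\K$; for the last one, recall that stable rank one makes $K_1(J)\to K_1(B)$ injective for every ideal $J$ \cite{LR}. Projections in $\Q$ lift to projections in $M(B)$ by \cite[3.15, 3.16]{BP}. Applying this successively to corners, we can also lift finite orthogonal families of projections with sum $1$ to such families.

Let $H$ be a countably generated Hilbert $B$-module. Then $\K(H)$ has an increasing approximate unit of projections. So the set
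$$L(H)=\{g\in K_0(B):g\le[q]\text{ for some projection }q\in\K(H)\}$$
belongs to the monoid $\Lambda$ of the introduction. Call an adjointable operator $X:H\to H'$ \emph{essentially unitary} if $X^*X-1$ and $XX^*-1$ are compact. Such an operator is bounded below on the complement of a sufficiently large compact projection. Hence it is a compact perturbation of a partial isometry whose kernel and cokernel projections $q$ and $q'$ are compact. Its Fredholm index is $\ind X=[q]-[q']\in K_0(B)$.

The following facts are essentially known \cite{Ell,EH,Goo,Lin}. We include proofs in the form we need.

\begin{lemma}\label{modules}
\begin{enumerate}
\item The map $H\mapsto L(H)$ is an additive bijection from the isomorphism classes of countably generated Hilbert $B$-modules onto $\{L\in\Lambda:0\in L\}$.
\item There is an essentially unitary operator $H\to H'$ of index $g$ if and only if $L(H')=L(H)-g$.
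\item An essentially unitary operator of index zero is a compact perturbation of a unitary, and the group of unitary operators on $H$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Stable rank one implies that projections in $B\otimes\K$ are determined up to equivalence by their classes in $K_0(B)$.

(1) Additivity is clear. If $0\in L$, then $L$ has a cofinal sequence $0=g_0\le g_1\le\cdots$. The direct sum of finitely generated projective modules with classes $g_{n+1}-g_n$ realizes $L$, and every module that realizes $L$ arises in this way. Passing to a subsequence does not change the module, and any two cofinal sequences have interlacing subsequences. So the module is unique.

(2) An essentially unitary operator gives $L(H)-[q]=L(H')-[q']$, by (1). Conversely, suppose that $L(H')=L(H)-g$. Then $g\in L(H)$, so $[q]\ge g$ for some compact projection $q$ on $H$. The positive element $[q]-g$ of $L(H')$ is the class of a compact projection $q'$ on $H'$. By (1), $(1-q)H\cong(1-q')H'$.

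(3) The first assertion holds because $[q]=[q']$ implies $q\sim q'$. For the second we follow Elliott \cite{Ell}. Let $X$ be a unitary on $H$. We claim that, after an arbitrarily small perturbation of $X$, there is an increasing approximate unit of projections $q_n$ for $\K(H)$ with
$$q_{2k-1}\le Xq_{2k}X^*\le q_{2k+1}\qquad(k\ge1).$$
To see this, choose each $q_n$ so large that the next inequality nearly holds. Make it exact by multiplying $X$ by a unitary close to $1$ that is the identity on $q_{n-2}H$, on the right for even $n$ and on the left for odd $n$. This preserves the earlier inequalities, and the corrections can be made summable.

The projections $Xq_{2k}X^*-q_{2k-1}$ and $q_{2k}-q_{2k-1}$ have the same class, so they are unitarily equivalent under $q_{2k+1}-q_{2k-1}$. Hence $X$ is the product of a unitary commuting with all $q_{2k-1}$ and a unitary commuting with all $q_{2k}$. Each block of either factor lies in a unital algebra with stable rank one and trivial $K_1$-group, whose unitary group is therefore connected \cite{Rie}. Since this algebra has real rank zero, the block is a limit of unitaries with finite spectrum \cite{Lin}. So each factor is within distance $1$ of some $e^{ih}$ with $h$ self-adjoint and $\|h\|\le\pi$, and it lies in the identity component.
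\end{proof}

In particular every corner of $\Q$ is $K_1$-injective. By Lemma~\ref{large}(1), an extension $\tau$ is therefore ample exactly when $\tau(s_c)$ is large for every solitary cycle $c$.

Let $\mathcal P$ be the monoid of pairs $(L,x)\in\prod_{G^0}\Lambda\times\prod_{\rg}K_0(B)$ with
$$L_v=x_v+\sum_{s(e)=v}L_{r(e)}\qquad(v\in\rg).$$
The group $\prod_{G^0}K_0(B)$ acts on $\mathcal P$ by $n\cdot(L,x)=(L-n,\,x+(A_G-I)n)$. Let $\mathcal P_a$ be the set of pairs for which $L_v\in L_v+L_v+\Lambda$ whenever $v$ is the base of a solitary cycle.

Given an extension $\tau$, lift each $\tau(p_v)$ to a projection $\hat P_v\in M(B)$, and put $H_v=\hat P_vB$. For $v\in\rg$ the row $(\tau(s_e))_{s(e)=v}$ lifts to an essentially unitary operator $X_v:\bigoplus_{s(e)=v}H_{r(e)}\to H_v$. Put
\begin{equation}\label{invariant}
L_v=L(H_v),\qquad x_v=-\ind X_v.
\end{equation}
By Lemma~\ref{modules}, $(L,x)\in\mathcal P$.

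\begin{theorem}\label{af}
Let $G$ be a row-finite graph, and let $B$ be a separable $C^*$-algebra with real rank zero, stable rank one, and $K_1(B)=0$.
\begin{enumerate}
\item If $B$ is stable, then \eqref{invariant} induces an additive surjection from $\E(C^*(G),B)$ onto $\mathcal P/\prod_{G^0}K_0(B)$. It maps the classes of ample extensions bijectively onto $\mathcal P_a/\prod_{G^0}K_0(B)$.
\item Let $G$ be finite, and let $B$ be stable or not. With lifts satisfying $\sum\hat P_v=1$, \eqref{invariant} induces a bijection from the strong equivalence classes of unital ample extensions onto
$$\Big\{(L,x)\in\mathcal P_a:\sum_vL_v=L(B)\Big\}\Big/\Big\{n:\sum_vn_v=0\Big\}.$$
\end{enumerate}
\end{theorem}

Under Condition~(K) every extension is ample and $\mathcal P_a=\mathcal P$. So part (1) contains Theorem~B.

\begin{proof}
(1) Let $\tau$ and $\sigma$ have data $H_v,X_v,(L,x)$ and $H'_v,X'_v,(L',x')$. Suppose that $W_v:H_v\to H'_v$ are essentially unitary operators, with indices $n_v$ and images $w_v$ in $\Q$. Then $L'=L-n$, and the unitaries \eqref{udef} satisfy
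\begin{equation}\label{indu}
\ind u_v=x_v+((A_G-I)n)_v-x'_v.
\end{equation}
If $\tau$ and $\sigma$ are equivalent, then we can choose the $W_v$ so that $u=1$, and hence $(L',x')=n\cdot(L,x)$. So the map is well defined, and it is clearly additive.

Conversely, suppose that $\tau$ and $\sigma$ are ample and that $(L',x')=n\cdot(L,x)$. Lemma~\ref{modules}(2) provides operators $W_v$ of index $n_v$. By \eqref{indu} and Lemma~\ref{modules}(3), each $u_v$ is homotopic to the identity. By Theorem~\ref{main}, $\sigma$ is equivalent to $\tau$.

Now let $(L,x)\in\mathcal P$. Acting by some $n$ with $n_v\in L_v$, we may assume that $0\in L_v$ for all $v$. By Lemma~\ref{modules} there are modules $H_v$ with $L(H_v)=L_v$ and essentially unitary operators $X_v:\bigoplus_{s(e)=v}H_{r(e)}\to H_v$ of index $-x_v$. Embedding $\bigoplus H_v$ as a direct summand of $B$, we obtain an extension $\tau$ with invariant $(L,x)$.

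By Lemma~\ref{modules} and the lifting of projections, $\tau(p_v)$ is properly infinite exactly when $L_v\in L_v+L_v+\Lambda$. Hence the invariant of an ample extension lies in $\mathcal P_a$. If $(L,x)\in\mathcal P_a$, then Lemma~\ref{large}(3) gives a family $u$ of unitaries homotopic to the identity such that $\tau^u$ is ample. This extension has the same invariant as $\tau$.

(2) We follow the same steps. If a unitary $Y\in M(B)$ implements a strong equivalence, take $W_v=\hat P'_vY\hat P_v$. Then $\bigoplus W_v$ is a compact perturbation of $Y$, so $\sum n_v=0$. Conversely, if $\sum n_v=0$, then $\bigoplus W_v$ is a compact perturbation of a unitary in $M(B)$, and the last assertion of Theorem~\ref{main} applies.

Finally, if $\sum L_v=L(B)$, then $0\in\sum L_v$, so we can choose $n_v\in L_v$ with $\sum n_v=0$. The modules constructed in (1) then satisfy $\bigoplus H_v\cong B$ by Lemma~\ref{modules}(1), and the resulting extension is unital.
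\end{proof}

\begin{remark}
The extension $\tau_x$ of \S\ref{wsec} has invariant $(L,[x])$, where $L_v$ is the downward closure of the partial sums of $\sum_{k\ge0}(A_G^k[x])_v$. Thus the second coordinate of our invariant generalizes the Wojciech vector. The first coordinate is constant on the essential extensions by $\K$, which is why it does not appear in \cite{Tom}.

For a finite graph and $B=\K$, part (2) identifies the strong equivalence classes of unital essential extensions with
$$\Z^{\rg}\big/(A_G-I)\Big\{n\in\Z^{G^0}:\sum_vn_v=0\Big\}.$$
For Cuntz-Krieger algebras this formula is due to Matsumoto \cite{Mat}.
\end{remark}

\end{document}
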